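\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dsl}{\gamma^{\mu}D_{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ov}{\overline}

\begin{document}

\title{\Large EXACT N=4 SUPERSYMMETRIC MODELS FOR GRAPHENE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Jackiw-Pi chiral gauge theory for graphene has known N=1 and N=2 supersymmetric extensions. We construct two extensions with N=4, that is, with eight supercharges. Both are exact: every solution of the graphene field equations, fermionic back-reaction included, solves the full supersymmetric theory. Both preserve electric charge and parity, and their Kekul\'e vacuum is supersymmetric. The first yields the original Jackiw-Pi theory with no additional field and an arbitrary quartic coupling. The second also yields the staggered potential, and its multi-vortices are half-BPS. In each case the gauge coupling fixes the Yukawa coupling. We prove that no exact embedding exists in an Abelian N=4 theory, in N=8 super-Yang-Mills theory or in a Chern-Simons-matter theory, and that half-BPS vortices at N=4 require fields beyond those of Jackiw and Pi.
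\end{abstract}

\section{Introduction}

Graphene, a single honeycomb layer of carbon, is the best known material whose electrons obey a planar Dirac equation \cite{Wallace,Sem,Nov,Rev}. Its two sublattices and two valleys supply the four components of a massless spinor. As in the works on which we build, the real spin of the electron will be ignored.

Deformations of the lattice add Bose fields to this description. Hou, Chamon and Mudry showed that a Kekul\'e texture acts as a complex scalar whose vortices bind fractional charge \cite{hcm}. Jackiw and Pi gave these vortices finite energy by means of a chiral Abelian gauge field \cite{jp}. A real scalar, the staggered potential, was included soon afterwards \cite{jp2,jp3}.

Supersymmetry has been brought to graphene through quantum mechanics \cite{Eza}, through boundary supergravity \cite{And}, and through mixed-dimensional electrodynamics \cite{Her}. The last of these reaches eight supercharges, but it describes the coupling of electrons to the ordinary photon and does not deal with the Kekul\'e texture. For the chiral gauge theory, the question was raised by Abreu {\it et al.} \cite{A1}, who proposed that it is a sector of an N=1 theory and suggested that the models of Refs.~\cite{jp2,jp3} might be as well. Their identification compares terms in the two Lagrangians. The Kekul\'e field is composite, and the vertex that provides its Yukawa coupling violates electric charge. In a sequel \cite{A2}, the same authors restored charge conservation, built an N=2 extension in which the charge is an R-symmetry, and obtained BPS vortices. To our knowledge, N=2 is the largest supersymmetry reached so far for this theory.

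The main contribution of this paper is to double that supersymmetry, and to do so with embeddings that hold for the complete field equations. Such consistent truncations have been used to obtain Landau-Ginzburg models from the ABJM theory and from deformed super-Yang-Mills theory \cite{MMN,CLN}, and a reduction of ABJM with fermions was studied in Ref.~\cite{MN}. The obstacle here is the Yukawa vertex, which joins three charged fields. We shall see that it requires a non-Abelian gauge group. Electron bilinears then act as sources for many unwanted fields, and all of these sources must cancel. We find two ways of arranging this, with gauge groups $SU(2)^4\times U(1)$ and $U(2)\times U(2)$.

Section 2 recalls the chiral gauge theory and defines an exact sector, and Section 3 gives the N=4 action. The two models are built in Sections 4 and 5. Section 6 proves the restrictions that any other embedding must obey, and Section 7 collects the conclusions. Conventions are in the Appendix.

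\section{The chiral gauge theory and its staggered extension}

In terms of one two-component spinor $\psi_\pm$ for each valley, the Jackiw-Pi theory with a quartic potential is
\begin{align}
\cL_{\rm JP}={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu\varphi|^2-h\,(|\varphi|^2-v^2)^2\nonumber\\
&+i\ov\psi_+\Dsl\psi_++i\ov\psi_-\Dsl\psi_--g\varphi\,\ov\psi_+\psi_--g\varphi^*\,\ov\psi_-\psi_+\,,\label{JP}
\end{align}
where $D_\mu\psi_\pm=(\partial_\mu\pm iqA_\mu)\psi_\pm$, $D_\mu\varphi=(\partial_\mu+2iqA_\mu)\varphi$, and $q,g,h,v>0$. Its field equations are
\begin{gather}
i\Dsl\psi_+=g\varphi\psi_-\,,\qquad i\Dsl\psi_-=g\varphi^*\psi_+\,,\label{JPdirac}\\
-D^2\varphi=2h(|\varphi|^2-v^2)\varphi+g\ov\psi_-\psi_+\,,\label{JPscalar}\\
\partial^\nu F_{\nu\mu}=q\,\big(2j_\mu+\ov\psi_+\gamma_\mu\psi_+-\ov\psi_-\gamma_\mu\psi_-\big)\,,\qquad j_\mu\equiv i\varphi^*D_\mu\varphi+{\rm c.c.}\label{JPgauge}
\end{gather}
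Electric charge generates the global symmetry $\psi_\pm\to e^{i\alpha}\psi_\pm$. Parity acts as $x^1\to-x^1$, $\psi_\pm\to\pm\sigma_y\psi_\pm$.

The staggered potential of Refs.~\cite{jp2,jp3} is a parity-odd real field, here called $q\eta$, which couples to $\ov\psi_+\psi_+-\ov\psi_-\psi_-$. Those works treat it as a background. In Section 5 it will come with the dynamics
\begin{align}
\cL_{\rm st}={}&\cL_{\rm JP}-q\eta\,(\ov\psi_+\psi_+-\ov\psi_-\psi_-)+\tfrac12(\partial\eta)^2\nonumber\\
&+\tfrac12(\partial\rho)^2-\tfrac12q^2\rho^2\eta^2-2q^2\big(\tfrac14\rho^2-v^2\big)^2.\label{ST}
\end{align}
The real scalar $\rho$ gives $\eta$ its mass and couples to nothing else.

Consider now an ansatz that expresses the fields of a larger gauge theory as affine functions, with constant coefficients, of the fields in Eq.~(\ref{JP}) or Eq.~(\ref{ST}) and their conjugates. The gauge field is $\cA_\mu=qA_\mu T$ for a fixed generator $T$. The ansatz must be covariant under Lorentz transformations and under the chiral $U(1)$, which $T$ generates. We say that it defines an {\it exact sector} if it turns the larger Lagrangian into the smaller one, and if {\it all} the larger field equations reduce identically to the smaller ones. Every solution of the smaller theory is then a solution of the larger one.

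\section{The N=4 supersymmetric action}

Let $G$ be a compact gauge group. The gauge couplings are encoded in an invariant Hermitian product $\langle\,,\rangle$ on its complexified Lie algebra, with orthonormal Hermitian basis $t_a$. The vector multiplet contains $\cA_\mu$, three Hermitian scalars $N_k$, and two Dirac gauginos $\lambda_i=\lambda_i^at_a$. The hypermultiplets contain a scalar $Q$ and two Dirac spinors $\xi_i$ in a representation $\mathcal R$, and a scalar $\tilde Q$ in the dual representation. For $x,y\in\mathcal R$ we write
\begin{equation}
x\circ y\equiv t_a\,(y^\dagger t_ax)\,.
\end{equation}

With $D_\mu=\partial_\mu+i\cA_\mu$, the standard N=4 Lagrangian (see the Appendix) reads
\begin{align}
\cL={}&-\tfrac14\cF^a_{\mu\nu}\cF^{a\,\mu\nu}+\tfrac12|D_\mu N_k|^2+|D_\mu Q|^2+|D_\mu\tilde Q|^2-V\nonumber\\
&+i\ov{\lambda^a_i}\,\gamma^\mu(D_\mu\lambda_i)^a+i\ov\xi_i\Dsl\xi_i
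+\tau^k_{ij}\Big(\ov{\lambda^a_i}\,[N_k,\lambda_j]^a-\ov\xi_iN_k\xi_j\Big)\nonumber\\
&-\sqrt2\,\Big(Q^\dagger t_a\,\ov{\lambda^a_i}\,\xi_i-\epsilon_{ij}\,\tilde Q\,t_a\,\ov{\lambda_i^{a\,c}}\,\xi_j+{\rm h.c.}\Big),\label{N4}\\
V={}&\tfrac12|\cD|^2+2|\tilde Qt_aQ|^2+|N_kQ|^2+|\tilde QN_k|^2+\tfrac14\big|[N_k,N_l]\big|^2,\label{V}\\
\cD={}&t_a\,(Q^\dagger t_aQ-\tilde Qt_a\tilde Q^\dagger)-\zeta\,.
\end{align}
All indices are summed, $\epsilon_{12}=1$, and the Fayet-Iliopoulos parameter $\zeta$ is central. The Pauli matrices $\tau^k$ generate an $SU(2)$ R-symmetry under which $\lambda_i$ and $\xi_i$ are doublets and $N_k$ is a triplet. The action is also invariant under the parity
\begin{equation}
x^1\to-x^1,\qquad\xi_i\to\sigma_y\xi_i\,,\qquad\lambda_i\to-\sigma_y\lambda_i\,,\qquad N_k\to-N_k\,.\label{parity}
\end{equation}

Both of our sectors have $\tilde Q=0$. The complete field equations are then
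\begin{align}
i\Dsl\xi_i&=\tau^k_{ij}N_k\xi_j+\sqrt2\,\lambda_iQ\,,\label{e1}\\
i\Dsl\lambda_i&=-\tau^k_{ij}[N_k,\lambda_j]+\sqrt2\,\xi_i\circ Q\,,\label{e2}\\
0&=\epsilon_{ij}\,t_a\,\ov{\lambda_i^{a\,c}}\,\xi_j\,,\label{e3}\\
-D^2Q&=(\cD+N_kN_k)\,Q+\sqrt2\,t_a\,\ov{\lambda^a_i}\,\xi_i\,,\label{e4}\\
-D^2N_k&=(N_kQ)\circ Q+Q\circ(N_kQ)+[N_l,[N_l,N_k]]\nonumber\\
&\qquad+\tau^k_{ij}\big(\sH_{ij}[1]-\sG_{ij}[1]\big),\label{e5}\\
D^\nu\cF_{\nu\mu}&=i\,(D_\mu Q\circ Q-Q\circ D_\mu Q)+i[D_\mu N_k,N_k]\nonumber\\
&\qquad+\sH_{ii}[\gamma_\mu]+\sG_{ii}[\gamma_\mu]\,,\label{e6}
\end{align}
where Eq.~(\ref{e3}) comes from varying $\tilde Q$, and
\begin{equation}
\sH_{ij}[\Gamma]\equiv t_a\,(\ov\xi_i\Gamma t_a\xi_j)\,,\qquad\sG_{ij}[\Gamma]\equiv(\ov{\lambda^a_i}\,\Gamma\lambda^b_j)\,[t_b,t_a]\,.
\end{equation}

On every $U(2)$ or $SU(2)$ factor below we take $\langle W,W'\rangle={\rm tr}(W^\dagger W')/2q^2$. The corresponding component of $x\circ y$ is $2q^2$ times the partial trace of $xy^\dagger$ over all other indices; for $SU(2)$ only the traceless part is kept. Vectors in different summands of $\mathcal R$ have zero product. We denote the lowering operator $|\dn\rangle\langle\up|$ by $E$.

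\section{The Jackiw-Pi sector}

Take $G=SU(2)^4\times U(1)$, and let $\mathcal R$ consist of two copies of $({\bf2},{\bf2},{\bf2},{\bf2})$. The $U(1)$ generator $Z$ acts as the identity on both copies, and we set
\begin{equation}
\langle Z,Z\rangle=\frac1{2h}\,,\qquad\zeta=2hv^2Z\,.
\end{equation}
Let $E_m$ and $T_m=\frac12[E_m^\dagger,E_m]$ belong to the $m$-th $SU(2)$, and put $T=\sum_mT_m$. Define
\begin{equation}
u=|\up\up\up\up\rangle\,,\quad y_m=E_mu\,,\qquad u'=|\dn\dn\dn\dn\rangle\,,\quad y'_m=E_m^\dagger u'\,,
\end{equation}
with the unprimed vectors in the first copy and the primed ones in the second. The $T$-charges of $u,y_m,E_m,y'_m,u'$ are $2,1,-1,-1,-2$. Taking partial traces,
\begin{align}
u\circ u&=2hZ+2q^2T\,,&u'\circ u'&=2hZ-2q^2T\,,\nonumber\\
y_m\circ u&=2q^2E_m\,,&y'_m\circ u'&=2q^2E_m^\dagger\,,\label{prodA}\\
y_m\circ y_m&=2hZ+2q^2(T-2T_m)\,,&y'_m\circ y'_m&=2hZ-2q^2(T-2T_m)\,.\nonumber
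\end{align}
For $m\ne n$ we have $y_m\circ y_n=y'_m\circ y'_n=0$, since the two vectors differ in two slots.

Split the four factors into the pairs $I_1=\{1,2\}$ and $I_2=\{3,4\}$, and let $s_m=(-1)^m$. The ansatz is
\begin{gather}
\cA_\mu=qA_\mu T\,,\qquad Q=\tfrac1{\sqrt2}\,(\varphi\,u+\varphi^*u')\,,\qquad\tilde Q=0\,,\qquad N_k=0\,,\nonumber\\
\lambda_i=\frac q2\sum_{m\in I_i}\big(\psi_-E_m+s_m\psi_-^cE_m^\dagger\big)\,,\qquad
\xi_i=\frac1{\sqrt8}\sum_{m\in I_i}\big(\psi_+y_m+s_m\psi_+^cy'_m\big)\,.\label{ansA}
\end{gather}
Thus one valley is made of gauginos and the other of hypermultiplet fermions. The charges match, and the kinetic terms are canonical because $|T|^2=1/q^2$ and $|E_m|^2=1/2q^2$. By Eq.~(\ref{prodA}),
\begin{equation}
\cD=2h\,(|\varphi|^2-v^2)\,Z\,,\qquad V=h\,(|\varphi|^2-v^2)^2\,.\label{DA}
\end{equation}

We now go through the field equations, beginning with the fermions. Since $E_m^\dagger u=E_mu'=0$,
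\begin{align}
\sqrt2\,\lambda_iQ&=\frac q2\sum_{m\in I_i}\big(\varphi\psi_-\,y_m+s_m\varphi^*\psi^c_-\,y'_m\big)\,,\\
\sqrt2\,\xi_i\circ Q&=\frac{q^2}{\sqrt2}\sum_{m\in I_i}\big(\varphi^*\psi_+E_m+s_m\varphi\,\psi^c_+E_m^\dagger\big)\,.
\end{align}
Hence Eqs.~(\ref{e1}) and (\ref{e2}) become the two Dirac equations (\ref{JPdirac}) and their conjugates, both with $g=\sqrt2\,q$.

In Eq.~(\ref{e3}), the gaugino and the hypermultiplet fermion carry labels $m$ and $n$ from different pairs. For $m\ne n$,
\begin{equation}
E_m^\dagger y_n=E_my'_n=0\,,\qquad E_my_n=E_ny_m\,,\qquad E_m^\dagger y'_n=E_n^\dagger y'_m\,.\label{mn}
\end{equation}
The terms $(i,j)=(1,2)$ and $(2,1)$ therefore cancel.

In Eq.~(\ref{e4}), the labels belong to the same pair, and the source is
\begin{align}
\sqrt2\,t_a\ov{\lambda^a_i}\xi_i=\frac q4\sum_i\sum_{m,n\in I_i}\Big(&\ov\psi_-\psi_+\,E_m^\dagger y_n+s_ms_n\,\ov\psi_+\psi_-\,E_my'_n\nonumber\\
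&+s_m\,\ov{\psi^c_-}\psi_+\,E_my_n+s_n\,\ov\psi_-\psi^c_+\,E_m^\dagger y'_n\Big).
\end{align}
The second line would excite electrically charged scalars. Its terms with $m=n$ vanish because $E_m^2=0$, and the others cancel by Eq.~(\ref{mn}) and $s_1+s_2=s_3+s_4=0$. The first line gives $q\,(\ov\psi_-\psi_+u+\ov\psi_+\psi_-u')$. Together with Eq.~(\ref{DA}), this yields Eq.~(\ref{JPscalar}) and its conjugate, again with $g=\sqrt2\,q$. It also shows that the last line of Eq.~(\ref{N4}) equals the Yukawa term of Eq.~(\ref{JP}).

For the remaining two equations we use the flip identities (\ref{flip}). The contributions of $\psi$ and $\psi^c$ combine into
\begin{align}
\sG_{ij}[1]&=0\,,&\sG_{ii}[\gamma_\mu]&=-q^2\,\ov\psi_-\gamma_\mu\psi_-\,T\,,\nonumber\\
\sH_{ij}[1]&=\delta_{ij}\,h\,\ov\psi_+\psi_+\,Z\,,&\sH_{ii}[\gamma_\mu]&=q^2\,\ov\psi_+\gamma_\mu\psi_+\,T\,,
\end{align}
where $\sum_m(T-2T_m)=2T$ was used. As the $\tau^k$ are traceless, Eq.~(\ref{e5}) holds with $N_k=0$. The scalar current in Eq.~(\ref{e6}) is $\frac12j_\mu(u\circ u-u'\circ u')=2q^2j_\mu T$. The whole current thus lies along $T$, and Eq.~(\ref{e6}) is $qT$ times Eq.~(\ref{JPgauge}).

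It remains to identify the symmetries. Combine the constant gauge transformation $e^{-i\alpha T}$ with the flavour rotation that multiplies the first copy by $e^{2i\alpha}$ and the second by $e^{-2i\alpha}$. This symmetry of the full action fixes $\varphi$ and sends $\psi_\pm\to e^{i\alpha}\psi_\pm$, so it extends the electric charge. The parity (\ref{parity}) restricts to $\psi_\pm\to\pm\sigma_y\psi_\pm$. Finally, $V=0$ at $|\varphi|=v$, so the Kekul\'e vacuum preserves all eight supercharges. We have proved the following.

\medskip\noindent{\it For all $q,h,v>0$, the Jackiw-Pi theory (\ref{JP}) with $g=\sqrt2\,q$ is an exact sector of an N=4 gauge theory. Electric charge and parity extend to the full theory, and the Kekul\'e vacuum is supersymmetric.}

\section{The staggered sector and its vortices}

The vortices of the previous Section carry their flux in the semisimple part of $G$, and they are not BPS states of the full theory. To obtain BPS vortices, take
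\begin{equation}
G=U(2)_L\times U(2)_R\,,\qquad\mathcal R=({\bf2},{\bf2})\oplus({\bf2},{\bf1})\oplus({\bf1},{\bf2})\,.
\end{equation}
Let $T$ be equal to $|\up\rangle\langle\up|$ in both factors and $S$ be equal to $|\dn\rangle\langle\dn|$ in both, and set $\zeta=2q^2v^2(T+S)$. Let $u=|\up\up\rangle\in({\bf2},{\bf2})$, and let $p$ be the vector whose components in $({\bf2},{\bf1})$ and $({\bf1},{\bf2})$ are both $|\dn\rangle$. In this Section we define
\begin{equation}
E_1=E_L+E_R\,,\quad E_2=E_L-E_R\,,\quad y_i=E_iu\,,\quad C=\sigma_z^R-\sigma_z^L\,.
\end{equation}
The $(T,S)$-charges of $u,y_i,E_i,p$ are $(2,0)$, $(1,1)$, $(-1,1)$, $(0,1)$. With no sum over $i$, one finds
\begin{gather}
E_ip=0\,,\qquad E_1y_2=E_2y_1=0\,,\qquad E_i^\dagger y_i=2u\,,\nonumber\\
u\circ u=2q^2T\,,\qquad p\circ p=2q^2S\,,\qquad y_i\circ u=2q^2E_i\,,\nonumber\\
y_i\circ y_i=2q^2(S+T)\,,\qquad[E_i,E_i^\dagger]=S-T\,,\label{prodB}\\
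y_2\circ y_1=2q^2C\,,\qquad[E_2,E_1^\dagger]=C\,.\nonumber
\end{gather}

This time each valley is shared equally between a gaugino and a hypermultiplet fermion:
\begin{gather}
\cA_\mu=qA_\mu T\,,\quad Q=\varphi\,u+\tfrac12\rho\,p\,,\quad N_3=q\eta\,S\,,\quad N_1=N_2=0\,,\quad\tilde Q=0\,,\nonumber\\
\lambda_1=\tfrac q{\sqrt2}\,\psi_-E_1\,,\quad\xi_1=\tfrac12\psi_+y_1\,,\quad\lambda_2=\tfrac q{\sqrt2}\,\psi^c_+E_2\,,\quad\xi_2=\tfrac12\psi^c_-y_2\,.\label{ansB}
\end{gather}
The kinetic terms are canonical, since $|T|^2=|S|^2=|E_i|^2=1/q^2$ and $|y_i|^2=|p|^2=2$. Moreover,
\begin{equation}
\cD=2q^2\big[(|\varphi|^2-v^2)\,T+(\tfrac14\rho^2-v^2)\,S\big]\,,\label{DB}
\end{equation}
so that $V$ is the potential of Eq.~(\ref{ST}) with $h=2q^2$.

For $i=1$, Eqs.~(\ref{e1}) and (\ref{e2}) are proportional to $y_1$ and $E_1$, and they read
\begin{equation}
i\Dsl\psi_+=q\eta\,\psi_++2q\varphi\,\psi_-\,,\qquad i\Dsl\psi_-=-q\eta\,\psi_-+2q\varphi^*\psi_+\,.\label{diracB}
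\end{equation}
For $i=2$ they give the conjugates of the same two equations, in the opposite order. Eq.~(\ref{e3}) holds because $E_1y_2=E_2y_1=0$. The fermionic source in Eq.~(\ref{e4}) is $2q\,\ov\psi_-\psi_+u$, so that equation has only two components. The one along $u$ is Eq.~(\ref{JPscalar}) with $g=2q$ and $h=2q^2$, and the one along $p$ is
\begin{equation}
-\Box\rho=\big[2q^2(\tfrac14\rho^2-v^2)+q^2\eta^2\big]\rho\,.
\end{equation}

The diagonal bilinears are
\begin{align}
\sH_{11}[\Gamma]&=\tfrac12q^2\,\ov\psi_+\Gamma\psi_+\,(S+T)\,,&\sG_{11}[\Gamma]&=\tfrac12q^2\,\ov\psi_-\Gamma\psi_-\,(S-T)\,,\nonumber\\
\sH_{22}[\Gamma]&=\tfrac12q^2\,\ov{\psi^c_-}\Gamma\psi^c_-\,(S+T)\,,&\sG_{22}[\Gamma]&=\tfrac12q^2\,\ov{\psi^c_+}\Gamma\psi^c_+\,(S-T)\,.
\end{align}
By Eq.~(\ref{flip}), the terms along $S$ cancel in the gauge current. The scalar current is again $2q^2j_\mu T$, and Eq.~(\ref{e6}) reduces to Eq.~(\ref{JPgauge}). In Eq.~(\ref{e5}) with $k=3$ it is the terms along $T$ that cancel, leaving
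\begin{equation}
-\Box\eta=q^2\rho^2\eta+q\,(\ov\psi_+\psi_+-\ov\psi_-\psi_-)\,.
\end{equation}
For $k=1,2$ the source is built from
\begin{equation}
\sH_{12}[1]-\sG_{12}[1]=\tfrac12q^2\,\big(\ov\psi_+\psi^c_--\ov\psi_-\psi^c_+\big)\,C=0
\end{equation}
and its adjoint, so $N_1=N_2=0$ is consistent. We have obtained precisely the field equations of Eq.~(\ref{ST}), and the same products turn Eq.~(\ref{N4}) into $\cL_{\rm st}$.

The R-symmetry $e^{i\alpha\tau^3}$ fixes the bosons in Eq.~(\ref{ansB}) and sends $\psi_\pm\to e^{i\alpha}\psi_\pm$. Electric charge is therefore an R-charge, as was first proposed for N=2 in Ref.~\cite{A2}. Parity is Eq.~(\ref{parity}) followed by the symmetry $L\leftrightarrow R$, which reverses $E_2$ and $y_2$. It gives $\psi_\pm\to\pm\sigma_y\psi_\pm$ and $\eta\to-\eta$, in agreement with Ref.~\cite{jp3}. The vacuum $|\varphi|=v$, $\rho=2v$, $\eta=0$ has $V=0$.

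We turn to the vortices. Write $X=(Q,\tilde Q^T)$ and $D_\pm=D_1\pm iD_2$. For any theory of the form (\ref{N4}), an integration by parts puts the bosonic energy in the Bogomol'nyi form
\begin{equation}
\int d^2x\,\Big(\tfrac12|\cF_{12}\mp\cD|^2+|D_\pm X|^2+\dots\Big)\mp\int d^2x\,\langle\zeta,\cF_{12}\rangle\,,
\end{equation}
where the dots stand for non-negative terms. A static configuration with $\cA_0=0$ saturates the resulting bound when
\begin{gather}
\cF_{12}=\pm\cD\,,\qquad D_\pm X=0\,,\qquad\tilde Qt_aQ=0\,,\nonumber\\
D_jN_k=0\,,\qquad N_kX=0\,,\qquad[N_k,N_l]=0\,.\label{BPS}
\end{gather}
These are the half-BPS vortex equations, whose solutions preserve four supercharges \cite{HT,Tong}. On the ansatz (\ref{ansB}), with $\rho=2v$, $\eta=0$ and the upper sign, they become
\begin{equation}
F_{12}=2q\,(|\varphi|^2-v^2)\,,\qquad D_+\varphi=0\,.\label{Taubes}
\end{equation}
By Taubes' theorem \cite{Taubes}, for any $n$ points of the plane, counted with multiplicity, Eq.~(\ref{Taubes}) has a finite-energy solution in which $\varphi$ vanishes exactly at those points. It is unique up to gauge transformations and has $q\int F_{12}=-\pi n$. Since $\langle\zeta,T\rangle=2v^2$, its energy is $2\pi v^2n$, the least possible in the {\it full} theory at this value of the central flux. The lower sign gives the antivortices. This proves our second result.

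\medskip\noindent{\it For all $q,v>0$, the staggered theory (\ref{ST}) with $g=2q$ and $h=2q^2$ is an exact sector of an N=4 gauge theory. Electric charge and parity extend to the full theory, the Kekul\'e vacuum is supersymmetric, and the multi-vortices at arbitrary positions are half-BPS.}\medskip

The mid-gap states responsible for fractional charge have a geometric meaning in this model. Consider Eq.~(\ref{diracB}) at zero energy in the background (\ref{Taubes}). It splits into two systems of opposite chirality. For $\psi_+=(0,f)^T$ and $\psi_-=(b,0)^T$, it implies $D_+D_-f=4q^2|\varphi|^2f$, which has no non-zero normalizable solution because $D_+=-D_-^\dagger$. The numbers of zero modes of the two chiralities differ by the vorticity \cite{JR,Wein}. There are thus exactly $n$ modes, of the form $\psi_+=(f,0)^T$, $\psi_-=(0,b)^T$, with
\begin{equation}
D_+f=2iq\varphi\,b\,,\qquad D_-b=-2iq\varphi^*f\,.\label{zm}
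\end{equation}
For $m=L$ or $R$, set $\delta Q=fE_mu$ and $\delta\cA_+\equiv\delta\cA_1+i\delta\cA_2=-2qb\,E_m$. Then Eq.~(\ref{zm}) becomes
\begin{equation}
D_+\delta Q+i\,\delta\cA_+Q=0\,,\qquad D_-\delta\cA_+=2i\,\delta Q\circ Q\,.
\end{equation}
The first equation and the anti-Hermitian part of the second are the linearization of Eq.~(\ref{BPS}), and the Hermitian part is the background gauge condition. Each mid-gap state therefore gives two complex bosonic zero modes, which deform the vortex in non-Abelian directions. This is the familiar pairing of zero modes on BPS vortices \cite{Tong}, which here applies to the Jackiw-Pi Dirac operator.

\section{Restrictions on other embeddings}

We now show why the gauge groups above are non-Abelian, why we stop at N=4, and why the second model needs more fields than the first.

\subsection{Abelian groups and N$>$4}

If $G$ is Abelian, $\lambda_i$ and $N_k$ are neutral. They cannot then contain $\psi_\pm$ or $\varphi$, which carry chiral charge. Every Yukawa vertex of Eq.~(\ref{N4}) involves $\lambda_i$ or $N_k$, so $g=0$.

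The standard gauge theories with N$>$4 are N=8 super-Yang-Mills theory \cite{BSS} and the Chern-Simons-matter theories, with their mass deformations \cite{ABJM,HLLLP}. That N=4 is the largest supersymmetry for Yang-Mills vortices is common lore \cite{HT}; the following argument does not assume that the vortex is BPS. For a static bosonic solution with $\cA_0=0$, the seven adjoint scalars of the N=8 theory obey $D_jD_j\Phi_I=[\Phi_J,[\Phi_J,\Phi_I]]$. Therefore
\begin{equation}
\tfrac12\nabla^2\sum_I|\Phi_I|^2=\sum_{I,j}|D_j\Phi_I|^2+\sum_{I,J}\big|[\Phi_I,\Phi_J]\big|^2\ \ge0\,.
\end{equation}
A bounded subharmonic function on the plane is constant, so bounded scalars must have $D_j\Phi_I=0$. The image of a Nielsen-Olesen vortex would have bounded scalars with non-zero gradient energy, which is a contradiction.

Suppose instead that the larger theory has a non-degenerate Chern-Simons term, with or without a Yang-Mills term. The theories (\ref{JP}) and (\ref{ST}) have a solution in which $F_{\mu\nu}$ is a non-zero constant and all matter fields vanish. Its image has constant $T$-neutral scalars and no fermions, so the matter current vanishes, as does $D^\nu\cF_{\nu\mu}$. The gauge field equation then forces $\cF_{\mu\nu}=0$, which is again a contradiction. In summary:

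\medskip\noindent{\it Neither Eq.~(\ref{JP}) nor Eq.~(\ref{ST}) is an exact sector of an Abelian theory of the form (\ref{N4}), of N=8 super-Yang-Mills theory with any compact group, or of a theory with a non-degenerate Chern-Simons term.}

\subsection{Half-BPS vortices without additional fields}

Assume that the unextended theory (\ref{JP}) is an exact sector of Eq.~(\ref{N4}), for some $G$, $\mathcal R$ and $\zeta$, and that one of its vortices satisfies Eq.~(\ref{BPS}). We no longer require $\tilde Q=0$, and we use the variables $X$, $\Xi_i$ and the antiunitary map $J$ of Appendix A.3.

Let $X_0$ be the value of $X$ at $\varphi=0$. A vortex has a point where $\varphi$ vanishes, and Eq.~(\ref{BPS}) at that point gives
\begin{equation}
\cD(X_0)=-c\,T\,,\qquad\tilde Q_0t_aQ_0=0\,,\qquad N_kX_0=0\label{core}
\end{equation}
for some real $c$. Since $\frac12c^2|T|^2=V(X_0)=hv^4$, we have $c\ne0$. The relabelling $(T,A_\mu,\varphi,\psi_\pm)\to(-T,-A_\mu,\varphi^*,\psi^c_\pm)$ lets us take $c>0$. Also, the $N_k$ are constants: $D_jN_k=0$ excludes terms in $\varphi$ or $\varphi^*$, whose coefficients have different $T$-charges and cannot cancel.

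Set $\psi_+=0$ and write $\chi=\psi_-$. The most general covariant ansatz for the fermions is
\begin{equation}
\lambda_i=\chi\,E_i+\chi^cB_i\,,\qquad\Xi_i=\chi^c\,y_i-\chi\,\epsilon_{ij}Jy_j\,,\label{gen}
\end{equation}
where $E_i$, $B_i$ and $y_i$ are now unknown, with $[T,E_i]=-E_i$, $[T,B_i]=B_i$ and $Ty_i=y_i$.

We first show that $B_i=0$. At $\varphi=0$ the field $\chi$ is massless, so Eq.~(\ref{gen}) lies in the kernel of the fermion mass matrix. This matrix is the sum of a part due to $N_k$ and a part due to $X_0$. The two parts are Hermitian and anticommute (Appendix A.3), so each of them annihilates the kernel of the sum. The coefficient of $\chi$ in the last term of Eq.~(\ref{Xieq}) then gives
\begin{equation}
E_iX_0=\epsilon_{ij}\,JB_jX_0\,.
\end{equation}
By Eqs.~(\ref{omega}) and (\ref{core}) the two sides are orthogonal, so both vanish. As $\zeta$ is orthogonal to commutators, for each $j$ we obtain
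\begin{equation}
0=|B_jX_0|^2=|B_j^\dagger X_0|^2+X_0^\dagger[B_j^\dagger,B_j]X_0=|B_j^\dagger X_0|^2+c\,|B_j|^2\,.
\end{equation}
Hence $B_j=0$.

Next we impose the bosonic equations. Define $K_{ij}=[E_i^\dagger,E_j]$ and $Y_{ij}=y_j\circ y_i$. The fermionic gauge current is $-\ov\chi\gamma_\mu\chi\,(K_{ii}+Y_{ii})$, and it must equal $-q^2\,\ov\chi\gamma_\mu\chi\,T$. The coefficient of $\ov\chi\chi$ in the source of $N_k$ is $\tau^k_{ij}(K_{ij}+Y_{ij})$, and it must vanish. Together these conditions give
\begin{equation}
Y_{ij}=\tfrac12q^2\delta_{ij}T-K_{ij}\,.\label{YK}
\end{equation}
The fermionic source of $X$ must also vanish, since that of $\varphi$ does when $\psi_+=0$. It equals $\sqrt2\,\big[\ov\chi\chi^c\,E_i^\dagger y_i+\ov\chi\chi\,J(\epsilon_{ij}E_iy_j)\big]$, so
\begin{equation}
E_1^\dagger y_1+E_2^\dagger y_2=0\,,\qquad E_1y_2-E_2y_1=0\,.
\end{equation}
Adding the squared norms of these two vectors,
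\begin{equation}
0=\sum_{i,j}|E_i^\dagger y_j|^2+y_2^\dagger K_{11}y_2+y_1^\dagger K_{22}y_1-y_2^\dagger K_{12}y_1-y_1^\dagger K_{21}y_2\,.\label{norms}
\end{equation}

Let $(\,,)$ be the invariant bilinear form with $(t_a,t_b)=\delta_{ab}$, so that $y_i^\dagger Wy_j=(W,Y_{ij})$. Invariance and the Jacobi identity give
\begin{equation}
(K_{11}+K_{22},T)=|E_1|^2+|E_2|^2\,,\qquad(K_{12},K_{21})-(K_{11},K_{22})=\big|[E_1,E_2]\big|^2.
\end{equation}
Inserting Eq.~(\ref{YK}) in Eq.~(\ref{norms}), we arrive at
\begin{equation}
0=\sum_{i,j}|E_i^\dagger y_j|^2+\tfrac12q^2\big(|E_1|^2+|E_2|^2\big)+2\,\big|[E_1,E_2]\big|^2.
\end{equation}
Thus $E_i=0$, and $\psi_-$ has no gaugino component. The same argument applies with $\psi_-=0$ and $\chi=\psi_+^c$. As the $N_k$ are constant, no term of Eq.~(\ref{N4}) can then produce $\varphi\,\ov\psi_+\psi_-$, contrary to $g>0$. We conclude:

\medskip\noindent{\it If the unextended Jackiw-Pi theory is an exact sector of an N=4 theory (\ref{N4}), for any gauge group and representation, then none of its vortices is half-BPS.}

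\section{Conclusion and Perspectives}

The ans\"atze (\ref{ansA}) and (\ref{ansB}) realize the proposal of Ref.~\cite{A1} with eight supercharges, against two in that work and four in Ref.~\cite{A2}. The Kekul\'e field is elementary, electric charge and parity are preserved, and the discarded fields are never excited by the ones that are kept. The second model also supplies the extension to the staggered potential that Ref.~\cite{A1} left open.

Section 6 shows that eight supercharges is the maximum among the standard supersymmetric gauge theories. It also explains why there are two models. At N=4 one can have precisely the fields of Jackiw and Pi, or one can have half-BPS vortices, but not both. The second model avoids the obstruction because the source of $N_3$ is allowed to be non-zero, and the field it excites is the staggered potential.

Two limitations should be kept in mind. First, the results concern the classical field equations. The sectors are not closed under supersymmetry, and the superpartners contribute in loops; we do not claim that they exist in a graphene sample. Second, the ratio $g/q$ is fixed in each model. This leaves the Dirac operator unrestricted, since it depends only on $qA_\mu$ and $g\varphi$, but it ties the electron gap $gv$ to the gauge boson mass $2\sqrt2\,qv$. We have not determined which other ratios can occur at N=4, nor whether the real spin of the electron can be included. Quantizing the vortex zero modes of Section 5 would be a natural next step towards the study of fractional charge in this setting.

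\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix}

\subsection{Spinor conventions}

The metric is ${\rm diag}(1,-1,-1)$ and, as in Ref.~\cite{A1}, $\gamma^\mu=(\sigma_z,i\sigma_y,-i\sigma_x)$. We set $\ov\psi=\psi^\dagger\gamma^0$ and $\psi^c=\sigma_x\psi^*$. Since $\sigma_x\gamma^{\mu*}\sigma_x=-\gamma^\mu$, conjugation preserves the form of the Dirac equation and reverses the charge. It squares to one and commutes with $\sigma_y$. For anticommuting spinors,
\begin{equation}
\ov{\psi^c}\chi^c=\ov\chi\psi\,,\qquad\ov{\psi^c}\gamma^\mu\chi^c=-\ov\chi\gamma^\mu\psi\,.\label{flip}
\end{equation}
In particular, $\ov\psi\chi^c=\ov\chi\psi^c$ and $\ov{\chi^c}\gamma^\mu\chi=0$.

\subsection{The action from four dimensions}

A four-dimensional N=1 gauge theory with gaugino $\Lambda$, chiral multiplets $(z,\chi)$ and superpotential $\mathcal W$ has the interactions \cite{Martin}
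\begin{equation}
-\Big[\sqrt2\,(z^\dagger t_a\chi)\Lambda^a+\tfrac12\mathcal W_{rs}\chi_r\chi_s+{\rm h.c.}\Big]-|\mathcal W_r|^2-\tfrac12(z^\dagger t_az-\zeta^a)^2 .
\end{equation}
It has eight supercharges when $z=(\Phi,Q,\tilde Q)$, with $\Phi$ in the adjoint representation and $\mathcal W=\sqrt2\,\tilde Q\Phi Q$. On reduction to three dimensions, with $\cA_3=N_3$, each Weyl kinetic term becomes $i\ov\chi\Dsl\chi-\ov\chi N_3\chi$. The Weyl product $\chi\chi'$ becomes $\ov{\chi^c}\chi'$, after a common rephasing of the fermions.

We write $\sqrt2\,\Phi=N_1+iN_2$ and $\Lambda^a=\lambda_1^{a\,c}$, and we call the partners of $\Phi$, $Q$ and $\tilde Q$ respectively $\lambda_2$, $\xi_1$ and $\xi_2^c$. The gaugino vertices and the superpotential vertices are then
\begin{gather}
\sqrt2\,\Big(\ov{\lambda_1^a}\,[\Phi^\dagger,\lambda_2]^a-Q^\dagger t_a\ov{\lambda_1^a}\xi_1+\tilde Qt_a\ov{\lambda_1^{a\,c}}\xi_2\Big)+{\rm h.c.}\,,\\
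-\sqrt2\,\Big(\ov\xi_2\Phi\,\xi_1+Q^\dagger t_a\ov{\lambda_2^a}\xi_2+\tilde Qt_a\ov{\lambda_2^{a\,c}}\xi_1\Big)+{\rm h.c.}
\end{gather}
Together with the $N_3$ terms, they give Eq.~(\ref{N4}). In the potential, $2|\Phi Q|^2$ and the cross term $Q^\dagger[\Phi,\Phi^\dagger]Q$ add up to $|N_1Q|^2+|N_2Q|^2$, and likewise for $\tilde Q$. This leads to Eq.~(\ref{V}).

\subsection{Doubled variables}

Let $t_a$ act on $\mathcal R\oplus\ov{\mathcal R}$ as $(t_a,-t_a^*)$, and define
\begin{equation}
X=(Q,\tilde Q^T)\,,\qquad\Xi_i=(\xi_i,\epsilon_{ij}\xi_j^c)\,,\qquad J(x,y)=(y^*,-x^*)\,,
\end{equation}
where $J$ acts on spinor indices by charge conjugation. Then $J^2=-1$, $\Xi_i=-\epsilon_{ij}J\Xi_j$, and $JW=-W^\dagger J$ for $W$ in the complexified Lie algebra. In these variables $\cD=X\circ X-\zeta$, and the last line of Eq.~(\ref{N4}) is $-\sqrt2\,X^\dagger t_a\ov{\lambda_i^a}\,\Xi_i+{\rm h.c.}$ The hypermultiplet fermions contribute $\frac12\ov\Xi_i\gamma_\mu t_a\Xi_i$ to the gauge current and $\frac12\tau^k_{ij}\ov\Xi_it_a\Xi_j$ to the source of $N_k^a$. Their field equation is
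\begin{equation}
i\Dsl\Xi_i=\tau^k_{ij}N_k\Xi_j+\sqrt2\,(M\lambda)_i\,,\qquad(M\lambda)_i\equiv\lambda_iX-\epsilon_{ij}J(\lambda_jX)\,.\label{Xieq}
\end{equation}

If $N_kX=0$, the relation $\tau^k\epsilon=-\epsilon\,\tau^{k*}$ gives $\tau^kN_k\,M\lambda=M(\tau^k[N_k,\lambda])$. The $N_k$ act on gauginos with the opposite sign, as $-\tau^k[N_k,\cdot\,]$. Hence the two parts of the mass matrix anticommute on gauginos and, by taking adjoints, on hypermultiplet fermions as well.

Finally, $\omega(x,y)=(Jx)^\dagger y$ is an invariant antisymmetric bilinear form, with $\omega(X,WX)=2\tilde QWQ$. For any two Lie algebra elements $E$ and $B$, it follows that
\begin{equation}
(JBX)^\dagger EX=\tfrac12\,\omega\big(X,[E,B]X\big)=\tilde Q\,[E,B]\,Q\,.\label{omega}
\end{equation}

\end{document}
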